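# Short proofs of the forbidden-subgraph theorems for Cops and Robber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joret, Kamiński and Theis proved that the graphs with no induced copy of $H$ have bounded cop number exactly when every component of $H$ is a path. We give a short, self-contained proof. The whole "only if" direction follows from one inequality for $\ell_1$-distances in a cube, with no simulation between games and no previously known graphs of large cop number. We also give a short, self-contained proof of their companion theorem for subgraphs that need not be induced.

## 1. Introduction

Graphs are finite, simple and nonempty. In the game of Cops and Robber on a connected graph $G$, first $k$ cops choose vertices, and then the robber chooses one. The two sides then alternate, cops first. On a side's turn, each of its pieces stays put or moves along an edge. The cops win if a cop ever shares a vertex with the robber. The *cop number* $\operatorname{cop}(G)$ is the least $k$ for which they can force a win. For a disconnected graph it is the maximum over the components, so upper bounds need only be proved for connected graphs.

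We prove the two characterizations of Joret, Kamiński and Theis [9]. Write $P_t$ for the path on $t$ vertices.

**Theorem A.** *The graphs with no induced subgraph isomorphic to $H$ have bounded cop number if and only if every component of $H$ is a path. Moreover, for $t\ge3$, every graph with no induced $P_t$ has cop number at most $t-2$.*

**Theorem B.** *The graphs with no subgraph isomorphic to $H$ have bounded cop number if and only if every component of $H$ is a tree with at most three leaves.*

### Previous proofs

The "if" direction of Theorem A already has a very short proof, by Sivaraman [14], using the Gyárfás path argument [7]. Masjoody and Stacho [12] gave a closely related proof.

The "only if" direction needs graphs of large cop number that have large girth, and others that have no induced claw $K_{1,3}$. The proof in [9] combines three results:

1. Graphs of arbitrarily large cop number exist (Aigner and Fromme [1]).
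2. Uniform subdivision does not decrease the cop number (Berarducci and Intrigila [4]; see also [9]).
3. Replacing every vertex by a clique does not decrease the cop number [9].

The last two are proved by simulating one game inside another. An alternative route also uses three results: the existence of graphs with large girth and large minimum degree, the lower bound on their cop number [1, 6], and the comparison between a graph and its line graph due to Dudek, Gordinowicz and Prałat [5].

The "only if" direction of Theorem B also needs Andreae's theorem [2] that graphs of maximum degree three have unbounded cop number. That theorem also follows from Frankl's girth bound [6], and from the iterated degree reduction of Hosseini, Mohar and González Hermosillo de la Maza [8]. The extension of Theorem A to several forbidden graphs in [12] likewise takes Andreae's theorem and results 2 and 3 as inputs.

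The "if" direction of Theorem B is proved in [9] using circumference, tree-width and the guarding of shortest paths. It also follows from Andreae's excluded-minor theorem [3], whose bounds were improved in [10].

### What is new

The theorems are not new. The contribution is the following three arguments, which to my knowledge have not appeared before.

- **Lemma 1** replaces all three ingredients of the "only if" direction of Theorem A by one robber strategy, justified by a one-line inequality. Hypercubes are classical examples of large cop number [11]. The point here is that a subdivided hypercube and its line graph lie in the same $\ell_1$-space, where the same strategy works for both.
- **Lemma 3** replaces Andreae's theorem and the subdivision lemma in Theorem B by one explicit construction. The vertex gadgets in [8] and [9] keep all attachment vertices equidistant, so that two games stay synchronized. Our gadget may be any connected graph, and so we can use a path.
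- **Lemma 4** gives the upper bound in Theorem B by walking the cops down a depth-first search tree. It needs no tree decompositions or shortest-path guarding.

Lemma 2 is the known Gyárfás path argument of [14], included for completeness. No result about the game is assumed. Sections 2 and 3 are independent.

## 2. Proof of Theorem A

Fix integers $k\ge1$ and $m\ge4$, and put $d=4k+1$. Let $Q$ be the graph obtained by cutting each edge of the cube $[0,m]^d$ into $m$ unit segments. Let $L(Q)$ be its line graph, and identify each vertex of $L(Q)$ with the midpoint of its segment.

In this section, distance means distance in the norm $|x|=\sum_i|x_i|$. In both graphs a move covers distance at most $1$, and all coordinates are multiples of $\frac12$.

**Lemma 1.** *The robber evades $k$ cops on $Q$ and on $L(Q)$.*

*Proof.* Say that the robber *holds* a corner of the cube if he is within distance $\frac12$ of it and no cop is. Each cop starts within distance $\frac32$ of at most one corner, and there are more than $k$ corners. So the robber can choose his starting vertex so as to hold a corner after the cops' first move.

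Suppose that it is his turn and he holds a corner, which by symmetry is $0$. Each cop position $c$ has $|c|\ge1$, and so has at most four coordinates with $c_i\ge|c|/4$. Since $d>4k$, there is an $i$ such that $c_i<|c|/4$ for every cop. The corner $w=me_i$ on the $i$th axis then satisfies, for every cop,
$$
|c-w| \;=\; m+|c|-2c_i \;>\; m+\tfrac12|c| \;\ge\; m+\tfrac12 .
$$

The robber runs along the $i$th axis until he is within distance $\frac12$ of $w$. This takes $m$ moves, or $m-1$ if he starts at $e_i/2$. By the inequality, no cop can get within distance $\frac12$ of $w$ in $m$ moves. So he is not caught on the way, since a cop who met him could have followed him to the end. On his next turn he holds $w$, and he repeats this forever. ∎

Write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$.

**Lemma 2** (Gyárfás path argument [7, 14]). *Let $k\ge1$, and let $v$ be a vertex of a connected graph $G$. If no induced path on $k+2$ vertices starts at $v$, then $k$ cops starting at $v$ win.*

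*Proof.* We use induction on $k$. A robber starting in $N[v]$ is caught at once, so suppose he starts in a component $C$ of $G-N[v]$. Choose $u\in N(v)$ with a neighbour in $C$. This gives an induced path on three vertices starting at $v$, so $k\ge2$.

One cop stays at $v$ and catches the robber if he ever leaves $C$. The other $k-1$ cops move to $u$. In the connected graph $G[V(C)\cup\{u\}]$, no induced path on $k+1$ vertices starts at $u$, since $v$ would extend it. So these $k-1$ cops win by induction. ∎

*Proof of Theorem A.* Lemma 2 gives the bound $t-2$. If every component of $H$ is a path, then $H$ is an induced subgraph of some $P_t$ with $t\ge3$. The bound then applies to all graphs with no induced $H$.

Otherwise $H$ contains a cycle, or it is a forest with a vertex of degree at least three and so contains an induced claw. Take $m=\max\{4,|V(H)|\}$. In the first case $Q$ does not contain $H$, because its girth is $4m$. In the second case $L(Q)$ has no induced $H$, because line graphs have no induced claw. By Lemma 1 both graphs have cop number greater than $k$, and $k$ is arbitrary. ∎

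## 3. Proof of Theorem B

### The robber

Again let $k\ge1$ and $d=4k+1$. Let $F$ be any connected graph, with $n$ vertices, and choose vertices $p_1,\dots,p_d$ of $F$. Build a graph $G$ as follows.

- For each vertex $v$ of the hypercube $\{0,1\}^d$, take a copy $F_v$ of $F$, called a *room*.
- Whenever $v$ and $w$ differ in coordinate $i$ only, join the copies of $p_i$ in $F_v$ and $F_w$ by a new path of length $2n$, called a *corridor*.

This is a variant of the cube-connected cycles [13]. Write $\operatorname{dist}$ for graph distance in $G$. Two vertices of the same room are at distance less than $n$.

**Lemma 3.** *The robber evades $k$ cops on $G$.*

*Proof.* A cop in the room $F_u$ *marks* $u$. A cop in the interior of the corridor between $F_u$ and $F_{u'}$ marks both $u$ and $u'$. At any time, at most $2k$ hypercube vertices are marked.

Say that the robber, standing at $\rho$, *controls* $F_v$ if $\rho\in F_v$ and
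$$
\operatorname{dist}(\rho,y)<\operatorname{dist}(c,y)\qquad\text{for every } y\in F_v \text{ and every cop position } c .
$$
He starts in a room $F_v$ with $v$ unmarked, which is possible since $2^d>2k$. All cops are at distance at least $2n$ from this room, so he controls it after their first move.

Suppose that it is his turn and he controls $F_v$. In the hypercube, a vertex $u\ne v$ is equal or adjacent to at most two neighbours of $v$. Since $d>4k$, some neighbour $w$ of $v$ is neither equal nor adjacent to any marked vertex other than $v$. Let the corridor between these rooms run from $x\in F_v$ to $z\in F_w$, and put $t=\operatorname{dist}(\rho,x)+2n$. We claim that
$$
\operatorname{dist}(c,y)>t+\operatorname{dist}(z,y)\qquad\text{for every } y\in F_w \text{ and every cop position } c. \tag{1}
$$

Take a shortest path from $c$ to $y$. If it traverses at least two whole corridors, its length is at least $4n$, which exceeds the right side of (1). Otherwise, let $F_u$ be the first room it meets. Then $u$ is marked and is equal or adjacent to $w$. Hence $u=v$, and the path traverses the corridor from $x$ to $z$. Its length is therefore $\operatorname{dist}(c,x)+2n+\operatorname{dist}(z,y)$. Since $\operatorname{dist}(c,x)>\operatorname{dist}(\rho,x)$, this proves (1).

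The robber walks through $x$ to $z$ in $t$ moves. By (1) with $y=z$, no cop can meet him on the way. By (1) again, he controls $F_w$ after the cops' $t$ replies. He repeats this forever. ∎

### The cops

For $r\ge1$, let $S_r$ be the tree formed by three paths of length $r$ with a common end. The strategy below keeps some cops at the start of a growing path and slides the others along its far end. A similar formation is used on induced paths in [12].

**Lemma 4.** *A connected graph $G$ with no subgraph isomorphic to $S_r$ has cop number at most $\lceil 3r/2\rceil$.*

*Proof.* Take a depth-first search tree of $G$, with root $v_0$ at depth $0$. Every edge of $G$ joins a vertex to one of its ancestors. If an edge joins a vertex $x$ of depth $b$ to an ancestor $y$ of depth $a$, then
$$
a<r\qquad\text{or}\qquad b-a<2r. \tag{2}
$$
Indeed, otherwise three paths from $y$ form an $S_r$. The first goes $r$ steps up the tree. The second goes $r$ steps down towards $x$. The third takes the edge $yx$ and then goes $r-1$ steps up.

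The cops start at $v_0$ and follow a descending path $v_0,v_1,\dots$, chosen during play. After $j$ moves they stand on
$$
v_{\min(i,j)}\quad(0\le i<r,\ i\text{ even})\qquad\text{and}\qquad v_{\max(j-i,0)}\quad(0\le i<2r,\ i\text{ even}).
$$
This uses $\lceil r/2\rceil+r$ cops, each moving at most one step per turn. For $a\le j$, there is a cop on or next to $v_a$ whenever $a<r$ or $j-a<2r$.

Let $T_j$ be the subtree consisting of $v_j$ and its descendants. The robber starts in $T_0$. Suppose he is in $T_j$, uncaught, when the cops are about to make move $j+1$. Since $v_j$ is occupied, he is in the subtree of a child of $v_j$. The cops take this child as $v_{j+1}$ and advance.

If the robber now steps out of $T_{j+1}$, he goes from depth at least $j+1$ to some $v_a$ with $a\le j$. By (2), either $a<r$ or $j+1-a<2r$, so he is caught. Thus an uncaught robber stays in $T_0\supsetneq T_1\supsetneq\cdots$, which cannot continue forever. ∎

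*Proof of Theorem B.* Suppose $H$ has $s$ components, each a tree with at most three leaves. Choose $r$ so that each is a subgraph of $S_r$. Let $G$ be a connected graph that does not contain $H$. A maximal family of vertex-disjoint copies of $S_r$ in $G$ has at most $s-1$ members. Station a cop on each of their vertices.

The robber is now confined to one component of the remaining graph, and that component contains no $S_r$. A further $\lceil 3r/2\rceil$ cops walk into it and win by Lemma 4. Hence
$$
\operatorname{cop}(G)\le(s-1)(3r+1)+\lceil 3r/2\rceil .
$$

Conversely, suppose some component of $H$ is not a tree with at most three leaves, and put $h=|V(H)|$. In Lemma 3, take $F$ to be a path along which $p_1,\dots,p_d$ are spaced $h$ apart. The resulting graph $G$ has maximum degree three. Its vertices of degree three are copies of the $p_i$, so they are pairwise at distance at least $h$. Every cycle traverses a whole corridor, so it has more than $h$ vertices.

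Thus every connected subgraph of $G$ on at most $h$ vertices is a tree with all degrees at most three and at most one vertex of degree three. Such a tree has at most three leaves, so $G$ does not contain $H$. But $\operatorname{cop}(G)>k$, and $k$ is arbitrary. ∎

**Remark.** A reader who wants both theorems needs only Lemmas 2, 3 and 4. The graphs just constructed have large girth. Taking instead $F=K_d$, with the $p_i$ distinct, gives graphs with no induced claw, because every neighbourhood is a union of two cliques. So Lemma 3 alone supplies every lower bound in Theorems A and B.
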